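# Spontaneous magnetization of the quantum XY model with quenched and annealed disorder beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nearest-neighbour spin-1/2 $XY$ model on $\mathbb Z^d$, $d\ge2$, with quenched random couplings of mean $J$ and an annealed uniaxial Gaussian field of strength $\epsilon$. No mean-field or perturbative approximation is made. For weak coupling disorder, we prove that every $\epsilon>0$ produces a spontaneous magnetization parallel to the field at low temperature, even in two dimensions. If the couplings are ferromagnetic and their spread is at most a small fixed fraction of $\min(\epsilon,J)$, the critical temperature is of order $J$ for $d\ge3$, uniformly in both disorders, and at least of order $J/\ln(2+J/\epsilon)$ for $d=2$. For positive couplings the transverse magnetization, which mean-field theory also admits, vanishes at every temperature. A key step is an inequality comparing the quenched system with a reflection positive annealed one.

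## I. Introduction

A random parameter of a magnet may stay frozen during a measurement, or it may equilibrate with the spins. Bera, Rakshit, Sen(De) and Sen [1] asked what happens when both kinds, quenched and annealed, occur in one spin-1/2 $XY$ magnet. Their central case has quenched couplings and an annealed uniaxial field. In mean-field theory, to second order in the disorder, they found magnetized solutions parallel and transverse to the field. The parallel critical temperature was independent of both disorders.

Mean-field theory cannot decide whether these phases exist on a lattice. It also predicts order for the uniform two-dimensional model, where the Mermin–Wagner theorem forbids it [2].

For uniform couplings and no field, reflection positivity gives order at positive temperature for $d\ge3$ and in the ground state for $d=2$ [3,4]. The method extends to some quantum models with annealed dilution [5]. For classical spins, order induced by a quenched uniaxial field is known [6], and random couplings can be compared with uniform ones [7,8]. For quantum spins with quenched disorder, there are results on mean-field models [9] and on perturbed Ising models [10]. Mishra and Senthilkumar [11] proved order in the Heisenberg antiferromagnet with nearly uniform couplings, in the ground state for $d=3$ and at positive temperature for $d\ge4$.

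These results do not cover the model of Ref. [1]. Quenched couplings destroy reflection positivity. The classical comparisons rely on monotonicity in the couplings, which is not available for the quantum $XY$ model [12].

In this work we vary the two spin components of each coupling separately, and so trade the quenched disorder for a small translation-invariant anisotropy. We then show that the annealed field overcomes this anisotropy. This establishes the parallel phase on the lattice. A separate argument rules out the transverse phase.

Section II defines the averages, and Sec. III introduces the Hamiltonian and its correlation inequalities. Section IV states and proves the results. Section V collects the other combinations of disorder that the proofs cover, and Sec. VI concludes.

## II. Annealed and quenched averages

We write $\mathbb E_{\rm an}$ and $\mathbb E_{\rm qu}$ for integration over the a priori laws of the annealed and quenched variables, and $\beta=1/T$. At fixed quenched variables,

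$$\mathcal Z=\mathbb E_{\rm an}\operatorname{Tr}e^{-\beta H},\qquad \langle O\rangle=\mathcal Z^{-1}\,\mathbb E_{\rm an}\operatorname{Tr}(Oe^{-\beta H}).$$

The lattice is a torus with $N=L^d$ sites unless stated otherwise. Put $X_i=\sigma_x^i$ and $Y_i=\sigma_y^i$, in a basis where both are real and $Y_i$ is diagonal. For a bond $e=(i,j)$, put $X_e=X_iX_j$ and $Y_e=Y_iY_j$. Adding $-\sum_i(hY_i+kX_i)$ to $H$, we define

$$p(h,k)=\lim_{L\to\infty}\frac{\mathbb E_{\rm qu}\ln\mathcal Z}{N},\qquad m_\parallel=T\,\partial_hp(0^+,0),\qquad m_\perp=T\,\partial_kp(0,0^+).\tag{1}$$

The critical temperature $T_c$ is the supremum of the temperatures at which $m_\parallel>0$.

We use three standard facts about Hermitian matrices. The function $\ln\operatorname{Tr}e^A$ is convex. It changes by at most $\|V\|$ when $V$ is added to $A$. The $n$th derivative of $\operatorname{Tr}e^{A+tV}$ at $t=0$ has modulus at most $\|V\|^n\operatorname{Tr}e^A$. Cutting the lattice into cubes and using the second fact shows that the limit in Eq. (1) exists and is the same for free boundaries.

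## III. System Hamiltonian and two-replica treatment

The Hamiltonian is

$$H=-\sum_eJ_e(X_e+Y_e)-\epsilon\sum_i\eta_iY_i.\tag{2}$$

The $\eta_i$ are annealed, independent standard Gaussians. The $J_e$ are quenched, independent and identically distributed, with mean $J>0$. We say that they have *spread* $\delta$ if

$$\mathbb E_{\rm qu}\,e^{\lambda(J_e-J)}\le e^{\lambda^2\delta^2/2}\quad\text{for all real }\lambda.\tag{3}$$

Examples are Gaussians of standard deviation $\delta$, their absolute values, and all laws supported in an interval of length $2\delta$.

We need inequalities for the larger family

$$-H=\sum_e(u_eY_e+v_eX_e)+\sum_i\big[(h+\epsilon\eta_i)Y_i+(k+\epsilon_x\xi_i)X_i\big].\tag{4}$$

Here $u_e,v_e,h,k,\epsilon,\epsilon_x\ge0$, and $\xi$ is a second annealed standard Gaussian field. Each $v_e$ is either a number or an independent annealed variable with all exponential moments. We adapt the duplication method of Refs. [13,14] to the annealed variables.

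Take two replicas with independent annealed variables, primed in the second. Their parameters agree, except that $h_1\ge h_2$ and $k_1\le k_2$ are allowed. Write $A^\pm$ for $A$ in the first replica plus or minus $A$ in the second. In the one-site basis

$$|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle,\qquad |{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle,$$

the matrices $Y^+,Y^-,X^+,-X^-$ have nonnegative entries.

Let $\mathcal C$ be the set of polynomials with nonnegative coefficients in these matrices and in the scalars $\eta_i\pm\eta_i'$, $\xi_i'\pm\xi_i$, $v_e'\pm v_e$. By symmetry, every monomial in these scalars has nonnegative mean. The identity

$$(AB)^\pm=\tfrac12(A^+B^\pm+A^-B^\mp)$$

shows that minus the two-replica Hamiltonian lies in $\mathcal C$. Now insert elements of $\mathcal C$ at any imaginary times and expand the exponentials. The annealed trace is nonnegative, and is a power series with nonnegative coefficients in the nonrandom $u_e$ and $v_e$.

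A *$Y$-word* is a time-ordered product of operators $Y_i(s)$ at imaginary times $s\in[0,\beta]$, and $X$-words are defined likewise. Put $\Delta(U)=\langle U\rangle_1-\langle U\rangle_2$. The positivity above has three consequences.

**(a)** Words have nonnegative expectations. Also, $\Delta\ge0$ on $Y$-words and $\Delta\le0$ on $X$-words.

**(b)** $\langle Y_i\rangle$ is nondecreasing in $u_e,\epsilon$ and nonincreasing in $v_e,\epsilon_x$, and the reverse holds for $\langle X_i\rangle$. Both $\mathcal Z$ and $\mathcal Z^2\partial_{u_e}\langle Y_i\rangle$ are nondecreasing in $u_e$ and $v_e$.

To see this, take identical replicas. The derivative of $\langle O\rangle$ with respect to the coefficient of a term $V$ of $-H$ is $\frac12\int_0^\beta\langle O^-V^-(s)\rangle\,ds$. The operators $Y_e^-$, $(\eta_iY_i)^-$, $-X_e^-$ and $-(\xi_iX_i)^-$ all lie in $\mathcal C$.

**(c)** For $Y$-words $U,V$ we have a form of Lebowitz's inequality [15],

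$$\langle U\rangle_1\,\Delta(UV)\le\Delta(U)+\Delta(V).\tag{5}$$

Indeed, $0\le\langle U^-(UV)^+\rangle=\Delta(V)-\langle U\rangle_1\Delta(UV)+\Delta(U)\langle UV\rangle_1$.

Finally, expand a single replica in its $X$ terms and average over $\xi$ and $v$. This gives a positive measure on paths $Y_i(s)=\pm1$. The field $\eta_i$ enters through $e^{\epsilon\eta_iM_i}$, where $M_i=\int_0^\beta Y_i(s)\,ds$. Hence in equilibrium

$$\eta_i=\epsilon M_i+\text{an independent standard Gaussian},\qquad |M_i|\le\beta.\tag{6}$$

## IV. Quantum XY spin-1/2 model with quenched interaction and annealed field

Put $\Lambda_2=\ln(2+J/\epsilon)$, and $\Lambda_d=1$ for $d\ge3$.

**Theorem.** For each $d\ge2$ there is $c>0$, depending only on $d$, such that the model (2) has the following properties for every $\epsilon>0$.

1. If $J_e\ge0$ and $\delta\le c\min(\epsilon,J)$, then $m_\parallel\ge1/480$ for all $0<T\le cJ/\Lambda_d$. Moreover,
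$$cJ/\Lambda_d\le T_c\le2dJ.$$
2. If $\delta\le cJ$, with couplings of either sign allowed, then $m_\parallel\ge1/2$ for all $0<T\le c\min(J,\epsilon^2/J)$.
3. If the $J_e$ are strictly positive, with any law of finite mean, then $m_\perp=0$ for all $T>0$.

Below, $C$ denotes constants that depend only on $d$.

### A. Removal of the quenched disorder

Assume $J_e\ge0$ and $u_*:=J-4\beta\delta^2\ge0$. The *starred model* is Eq. (4) with $k=\epsilon_x=0$, with every $u_e=u_*$, and with every $v_e$ annealed with the law of $J_e$. We show that

$$\mathbb E_{\rm qu}\langle Y_i\rangle\ge\langle Y_i\rangle^*\qquad\text{for all }h\ge0.\tag{7}$$

The closest classical result is the bond-by-bond comparison of Pei [8]. Here the two components of a bond act in opposite directions, so a mixed derivative must also be controlled.

Fix a bond $e$ and all parameters on the other bonds. Let $F(u,v)=\langle Y_i\rangle$ at $(u_e,v_e)=(u,v)$. Since $\partial_u\ln\mathcal Z$ and $\partial_v\ln\mathcal Z$ are at most $\beta$, property (b) shows that

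$$e^{2\beta(u+v)}\partial_uF=\big(\mathcal Z^2\partial_uF\big)\big(e^{\beta(u+v)}/\mathcal Z\big)^2$$

is nonnegative and nondecreasing in both variables. Compare its values at $(u,J_e)$ and $(u_*,u_*)$, and integrate $u$ from $u_*$ to $J_e$. For either sign of $y=J_e-u_*$, this gives

$$F(J_e,J_e)-F(u_*,J_e)\ge\partial_uF(u_*,u_*)\,\frac{e^{-2\beta y}-e^{-4\beta y}}{2\beta}.$$

The right side has nonnegative mean, because Jensen's inequality and Eq. (3) give

$$\mathbb E_{\rm qu}e^{-2\beta y}\ge e^{-8\beta^2\delta^2}\ge\mathbb E_{\rm qu}e^{-4\beta y}.$$

Next, $F(u_*,v)$ is nonincreasing in $v$ and $\mathcal Z(u_*,v)$ is nondecreasing, so their covariance is nonpositive. Averaging over $J_e$ alone,

$$\mathbb E\,F(J_e,J_e)\ge\mathbb E\,F(u_*,J_e)\ge\frac{\mathbb E\,[F(u_*,J_e)\mathcal Z(u_*,J_e)]}{\mathbb E\,\mathcal Z(u_*,J_e)}.$$

The last expression is $\langle Y_i\rangle$ with $u_e=u_*$ and $v_e$ annealed. That model still belongs to the family (4). Repeating the step on every bond proves Eq. (7).

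### B. Bounds on the critical temperature

We first treat the weak-field regime

$$\beta\epsilon^2\le J,\qquad \delta\le c\epsilon,\qquad \beta J\ge\Lambda_d/c,\tag{8}$$

where $u_*\ge J/2$ for small $c$. Let $W(\eta)$ be the partition function of the starred model at $h=0$ and fixed $\eta$, averaged over $v$. Let $\mu$ be the equilibrium law of $\eta$, whose density relative to the Gaussian law is $W/\mathcal Z^*$. We show that $\mu$ has long-range order.

Tile the torus by cubes of side $\ell=\lfloor\sqrt{J/(\beta\epsilon^2)}\rfloor$, with $L/\ell$ even and large. Put

$$Q=\beta^2\epsilon^2\ell^d\ge\beta J/4,\qquad a=\beta\epsilon/240.$$

Let $s_B$ be the average of $\eta$ over a cube $B$. Call $B$ *small* if $|s_B|\le a$.

*Reflection positivity.* For a real function $\phi$, replace $u_*Y_e$ by $-\frac{u_*}2(Y_i-\phi_i-Y_j+\phi_j)^2$. At $\phi=0$ this only shifts the energy. Split the torus into halves by a plane bisecting bonds. The terms joining the halves are $u_*(Y_i-\phi_i)(Y_j-\phi_j)$ and $v_eX_iX_j$.

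Expand in these terms, allowing a real function of $\eta$ to be inserted in each half. The annealed trace becomes a sum, with nonnegative weights, of products of a real left factor and a real right factor given by the same formula. The Schwarz inequality for reflections therefore holds. Its first standard consequence is the chessboard estimate [16],

$$\mu(n\text{ given cubes are small})\le\mu(\text{all cubes are small})^{n\ell^d/N}.\tag{9}$$

Its second is Gaussian domination [3], which says that the partition function is largest at $\phi=0$. Let $D\ge0$ be the lattice Laplacian, and let $[g]$ denote the addition of $-\sum g_iY_i$ to $H$. For $\sum g_i=0$, choosing $u_*D\phi=g$ gives the first bound in

$$\mathcal Z^*[g]\le\mathcal Z^*e^{\beta g\cdot D^{-1}g/2u_*},\qquad \mathcal Z_0[g]\le\mathcal Z_0\,e^{\beta g\cdot D^{-1}g/2J}.\tag{10}$$

The second is its special case for the uniform model, $J_e=J$ and $\epsilon=0$, which we label by the subscript $0$.

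*Local moment of the uniform model.* For $\beta J\ge20$ and large $L$,

$$\langle M_i^2\rangle_0\ge\beta^2/30.\tag{11}$$

This follows from the sum rule of Kennedy, Lieb and Shastry [4], applied at positive temperature. Put $\alpha=\langle Y_e\rangle_0=\langle X_e\rangle_0$ and $\alpha_z=\langle\sigma_z^i\sigma_z^j\rangle_0$. The matrix $e^{-\beta H}$ has nonnegative entries, and the entries of $\sigma_z^i\sigma_z^j$ have the same moduli as those of $X_e$. Thus $|\alpha_z|\le\alpha$. A polarized trial state and the entropy bound give

$$\beta JdN\le\ln\mathcal Z_0\le N\ln2+2\beta JdN\alpha,$$

so $\alpha\ge0.49$.

For the normalized Fourier mode $\hat Y_q$, define

$$G_q=\langle\hat Y_q\hat Y_{-q}\rangle_0,\qquad b_q=T\int_0^\beta\langle\hat Y_q(s)\hat Y_{-q}\rangle_0\,ds,\qquad \gamma_q=\frac1d\sum_{\nu=1}^d\cos q_\nu.$$

Direct computation gives

$$c_q:=\langle[\hat Y_{-q},[H,\hat Y_q]]\rangle_0=8dJ(\alpha-\alpha_z\gamma_q).$$

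Equation (10) gives $\beta b_q\le[2dJ(1-\gamma_q)]^{-1}$ for $q\ne0$. In the spectral representation [3], the quantities $b_q$, $G_q$ and $\beta c_q$ are the integrals of $1$, $x\coth x$ and $4x^2$ against one positive measure. Since $x\coth x\le1+|x|$, we have $G_q\le b_q+\frac12\sqrt{\beta b_qc_q}$. Therefore

$$\alpha=\frac1N\sum_q\gamma_qG_q\le\frac1N\sum_qb_q+\sqrt\alpha\,I_d+o(1),\qquad I_d=\int\frac{d^dq}{(2\pi)^d}\,(\gamma_q)_+\sqrt{\frac{1+\gamma_q}{1-\gamma_q}}.$$

The square-root term at $q=0$ contributes $O(N^{-1/2})$, because $b_0\le N$. The integrand is convex in $\gamma_q$, so $I_d\le I_2$, and $I_2<0.65$ [4]. Hence $N^{-1}\sum_qb_q\ge0.035-o(1)$, which proves Eq. (11).

*Small cubes are rare.* We first compare the starred and uniform weights:

$$e^{-4d\beta^2\delta^2N}\le\frac{W(\eta)}{\mathcal Z_0[\epsilon\eta]}\le e^{5d\beta^2\delta^2N}.\tag{12}$$

Changing $u_*$ to $J$ costs at most a factor $e^{4\beta^2\delta^2}$ per bond. The lower bound then follows from Jensen's inequality in $v$. For the upper bound, expand in $\zeta=v_e-J$, one bond at a time. The linear term has mean zero, so averaging multiplies the trace by at most

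$$\mathbb E\big(e^{\beta|\zeta|}-\beta|\zeta|\big)\le\mathbb E(2\cosh\beta\zeta-1)\le e^{\beta^2\delta^2}.$$

The path representation, Jensen's inequality and Eq. (11) give

$$\mathbb E_{\rm an}\mathcal Z_0[\epsilon\eta]=\mathcal Z_0\big\langle e^{\epsilon^2\sum_iM_i^2/2}\big\rangle_0\ge\mathcal Z_0\,e^{\beta^2\epsilon^2N/60}.\tag{13}$$

Most of this gain is lost when all cubes are small. Let $\tilde\eta$ be $\eta$ minus its cube averages. Let $D_\ell\le D$ be the Laplacian with the bonds between cubes deleted. If all cubes are small, Eq. (10) gives

$$\mathcal Z_0[\epsilon\eta]\le\mathcal Z_0\exp\Big(\beta\epsilon aN+\frac{\beta\epsilon^2}{2J}\,\tilde\eta\cdot D_\ell^{-1}\tilde\eta\Big).\tag{14}$$

On one cube, the nonzero eigenvalues of $D_\ell$ are

$$\sum_\nu4\sin^2\frac{\pi n_\nu}{2\ell}\ge\frac{4|n|^2}{\ell^2},\qquad 0\ne n\in\{0,\dots,\ell-1\}^d.$$

Thus $\beta\epsilon^2\|D_\ell^{-1}\|/J\le1/4$. Since $2\ell\le J/\epsilon$, we also have $\operatorname{Tr}D_\ell^{-1}\le CN\Lambda_d$. The Gaussian average of the quadratic factor in Eq. (14) is therefore at most $\exp(CN\Lambda_d\beta\epsilon^2/J)$. Combining Eqs. (12)–(14),

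$$\mu(\text{all cubes are small})\le\exp\Big[-\beta^2\epsilon^2N\Big(\frac1{60}-\frac1{240}-\frac{C\Lambda_d}{\beta J}-\frac{9d\delta^2}{\epsilon^2}\Big)\Big].$$

For small $c$, the inner bracket is at least $1/240$. By Eq. (9),

$$\mu(n\text{ given cubes are small})\le e^{-nQ/240}.\tag{15}$$

*Sign changes are rare.* Fix $n$ disjoint ordered pairs $(B,B')$ of adjacent cubes, and put $g=\frac a3\sum(\mathbf 1_B-\mathbf 1_{B'})$. Keeping only the bonds inside each pair gives $g\cdot D^{-1}g\le\ell^2|g|^2$. A shift of the Gaussian variables and Eq. (10) yield

$$\mu(e^{g\cdot\eta})=e^{|g|^2/2}\,\frac{\mathcal Z^*[\epsilon g]}{\mathcal Z^*}\le e^{3|g|^2/2}=e^{na^2\ell^d/3}.$$

If $s_B>a$ and $s_{B'}<-a$ in every pair, then $g\cdot\eta\ge2na^2\ell^d/3$. This event thus has probability at most $e^{-na^2\ell^d/3}$.

Adjacent cubes can have opposite signs in four ways: one of the two is small, or they form such an ordered pair in one of the two orders. Among $n$ pairs, at least half fall under Eq. (15) or at least half under the last bound. Hence $n$ given disjoint pairs all have opposite signs with probability at most $(4e^{-c_1Q})^n$, where $c_1=1/(6\cdot240^2)$.

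*Magnetization.* Suppose two cubes in one coordinate plane have opposite signs. That plane then contains a dual circuit of sign changes which surrounds one of them or winds around the torus. There are at most $Cn^23^n$ such circuits of length $n$, and each crosses at least $n/7$ disjoint pairs. Any two cubes are joined by at most $d$ moves along coordinate lines. The probability that they have opposite signs is therefore at most

$$\rho=C\sum_{n\ge4}n^23^n(4e^{-c_1Q})^{n/7},$$

which tends to zero as $Q\to\infty$.

By Eq. (6), $\mu(s_B^2)\le\ell^{-d}+\beta^2\epsilon^2\le2\beta^2\epsilon^2$. For a reference cube $B_0$ and small $c$, the Schwarz inequality gives

$$\mu(s_B\operatorname{sgn}s_{B_0})\ge a(1-e^{-Q/240})-2\sqrt{2\rho}\,\beta\epsilon\ge a/2.$$

Summing over $B$, we obtain $\mu(|\sum_i\eta_i|)\ge Na/2$. A uniform field $h$ is a shift of $\eta$, and $\mu$ is even, so

$$\frac{\mathcal Z^*[h]}{\mathcal Z^*}=e^{-Nh^2/2\epsilon^2}\mu\Big(\cosh\frac h\epsilon\sum_i\eta_i\Big)\ge\frac12\exp\Big[N\Big(\frac{\beta h}{480}-\frac{h^2}{2\epsilon^2}\Big)\Big].$$

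Integrating Eq. (7) over $h$ transfers this bound to $p(h,0)-p(0,0)$. Thus, in the regime (8),

$$m_\parallel\ge1/480.\tag{16}$$

Now put $K=8(12d+1)$ and suppose $J<\beta\epsilon^2<KJ$. By (b), lowering $\epsilon$ to $\sqrt{J/\beta}$ cannot increase $m_\parallel$. It raises $\delta/\epsilon$ by at most a factor $\sqrt K$. It also makes $\ell=1$, so that $\tilde\eta=0$ and $\Lambda_d$ drops out. After decreasing $c$, Eq. (16) holds in this range too. The remaining range, $\beta\epsilon^2\ge KJ$, is treated in Sec. IV C.

*Upper bound.* By (b), setting every $v_e=0$ cannot decrease $\langle Y_i\rangle$. The result is a classical Ising model, in which the annealed field contributes only a constant factor. Fisher's inequality [17] bounds an Ising pair correlation by the sum over self-avoiding paths of $\prod\tanh\beta J_e$. Representing $h$ by an extra spin, we get

$$\mathbb E_{\rm qu}\langle Y_i\rangle\le\beta h\sum_{n\ge0}(2d\beta J)^n.$$

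Hence $m_\parallel=0$ for $T>2dJ$.

### C. Low temperatures

Now assume $\beta\epsilon^2\ge KJ$, with $T/J$ and $\delta/J$ small. The couplings may have either sign. We apply a Peierls argument to the classical variables $\tau_i=\operatorname{sgn}\eta_i$, in the spirit of Ref. [18]. Work in a box with free boundaries. Let $w(\eta)=\operatorname{Tr}e^{-\beta H}$, let $\langle\cdot\rangle_\eta$ be the Gibbs state at fixed $\eta$, and put $S_i=\sum_{e\ni i}|J_e|$.

Conjugation by $\prod_{i\in A}X_i$ shows that reversing $\eta$ on a set $A$ is equivalent to reversing the terms $J_eY_e$ on its boundary. In particular, imposing $\eta_i>0$ on the boundary sites of the box changes $\mathbb E_{\rm qu}\ln\mathcal Z$ by $O(L^{d-1})$. We impose this condition and denote the resulting state by $\langle\cdot\rangle^+$.

Call a site *defective* if it meets a bond with $|J_e-J|>J/2$. All other sites have $S_i\le3dJ$. Among them, call $i$ *weak* if $|\eta_i|<\beta\epsilon/2$, and *good* otherwise. Deleting the bonds at $i$ shows that

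$$w(\eta)=e^{\theta}\cosh(\beta\epsilon\eta_i)\,w_i,\qquad|\theta|\le2\beta S_i,\tag{17}$$

where $w_i$ does not depend on $\eta_i$.

For $\theta=0$, the law of $\eta_i$ would be a mixture of unit Gaussians centred at $\pm\beta\epsilon$. Therefore, given all other fields, a site is weak with probability at most

$$e^{12d\beta J-\beta^2\epsilon^2/8}\le e^{-\beta J}.$$

At a good site, convexity of $\ln w$ between $0$ and $\eta_i$, together with Eq. (17), gives

$$1-\tau_i\langle Y_i\rangle_\eta\le\frac{4S_i+T}{\epsilon|\eta_i|}\le\frac14.\tag{18}$$

Since $(1-\tau_iY_i)(1-\tau_jY_j)\ge0$, a bond between good sites of opposite signs has $\langle Y_e\rangle_\eta\le-1/2$.

If $\tau_i=-1$, then $i$ is enclosed by a Peierls contour $\Gamma$ of bonds joining opposite signs. There are at most $C^n$ such contours with $n$ bonds. Put $\kappa=1/(64d)$. Call $\Gamma$ *regular* if $\sum|J_e-J|\le\kappa Jn$, where the sum runs over the at most $4dn$ bonds meeting its endpoints. By Eq. (3), a given contour is irregular with probability at most $2^{4dn}e^{-\kappa^2J^2n/8d\delta^2}$. The probability that it has more than $\kappa n$ weak endpoints is at most $4^ne^{-\kappa\beta Jn}$.

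Suppose $\Gamma$ is present, is regular, and has at most $\kappa n$ weak endpoints. It has at most $4\kappa n$ defective endpoints, so all but at most $10d\kappa n$ of its bonds join good sites. Then

$$-\sum_{e\in\Gamma}J_e\langle Y_e\rangle_\eta\ge Jn\big(\tfrac12-15d\kappa-\kappa\big)\ge\frac{Jn}4.$$

Let $\eta^\Gamma$ be $\eta$ reversed inside $\Gamma$. By convexity,

$$w(\eta^\Gamma)\ge w(\eta)\exp\Big(-2\beta\sum_{e\in\Gamma}J_e\langle Y_e\rangle_\eta\Big)\ge w(\eta)\,e^{\beta Jn/2}.$$

The reversal preserves the Gaussian law and the boundary condition. The quenched average of the probability that $\tau_i=-1$ is therefore at most

$$\sum_{n\ge1}C^n\big(e^{-\beta Jn/2}+4^ne^{-\kappa\beta Jn}+2^{4dn}e^{-\kappa^2J^2n/8d\delta^2}\big).$$

This tends to zero with $T/J$ and $\delta/J$, as does the probability that $i$ is not good. Equation (18) then gives $\mathbb E_{\rm qu}\langle Y_i\rangle^+\ge1/2$ at every site. By convexity in $h$, $p(h,0)-p(0,0)\ge\beta h/2$, and so

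$$m_\parallel\ge1/2.\tag{19}$$

This proves part 2 and completes part 1.

### D. Transverse magnetization

Let $J_e>0$, and fix any $T>0$. We use the method of Refs. [15,19], in which differentiability of the pressure forces two ordered states to share their even correlations.

Introduce the annealed transverse field $\epsilon_x$ of Eq. (4). By (b), lowering $\epsilon$ or raising $\epsilon_x$ cannot decrease $m_\perp$. The function $p(0,0)$ is convex in $(\epsilon,\epsilon_x)$, hence differentiable almost everywhere. It therefore suffices to prove $m_\perp=0$ at a point of differentiability with $0<\epsilon_x<\epsilon$. All quantities below refer to that point.

*A bound on the transverse response.* Lowering $\epsilon$ to $\epsilon_x$ makes the annealed field isotropic. The mean spin is then parallel to $(k,h)$. By (b), it follows that $\langle X_i\rangle\le k/h$, and so

$$p(h,k)\le p(h,0)+\frac{\beta k^2}{2h}\qquad(h,k>0).\tag{20}$$

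*Equality of even correlations.* Give replica 1 the fields $(h,k)=(t_L,0)$ and replica 2 the fields $(0,t_L)$. By convexity, we can let $t_L\downarrow0$ so slowly that

$$\liminf_L\mathbb E_{\rm qu}\langle Y_i\rangle_1\ge m_\parallel,\qquad\liminf_L\mathbb E_{\rm qu}\langle X_i\rangle_2\ge m_\perp.$$

For $A=X_i$, $Y_i$ or $Y_e$, put $f_A(s)=\langle A(s)A(0)\rangle$. Let $H_A$ be the sum of the terms of $H$ that anticommute with $A$. By Eq. (6) and its analogue for $\xi$, we have $\langle\|H_A\|^2\rangle\le R^2$. Here $R$ is an $L$-independent constant plus the sum of the adjacent couplings. Differentiation gives

$$f_A'(0)=2\langle H_A\rangle,\qquad 0\le f_A''\le4R^2.\tag{21}$$

Also, $f_A$ is a positive mixture of exponentials with $f_A(0)=1$, so Jensen's inequality gives $f_A\ge e^{-2\beta R}$.

We need a similar lower bound on $\langle Y_e\rangle$. As a function of $u_e\in[0,J_e]$, the partition function obeys $\mathcal Z'(0)\ge0$ and $\mathcal Z''=\beta\mathcal Z\int_0^\beta f_{Y_e}$. Integration yields

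$$\langle Y_e\rangle\ge\beta J_e\,e^{-\beta J_e-2\beta R}>0.\tag{22}$$

The finite-volume pressures of both replicas are convex in $(\epsilon,\epsilon_x)$ and converge to $p(0,0)$. Their derivatives therefore have the same limits in the two replicas. These derivatives are $\beta\epsilon\,\mathbb E_{\rm qu}\int f_{Y_i}$ and $\beta\epsilon_x\,\mathbb E_{\rm qu}\int f_{X_i}$.

By (a), each of $\Delta f_{Y_i}$ and $\Delta f_{X_i}$ has a fixed sign. Both thus tend to zero in $L^1[0,\beta]$, in probability over the couplings. The bound on $f_A''$ upgrades this to uniform convergence of the functions and their first derivatives. By Eq. (21),

$$-\tfrac12\Delta f'_{X_i}(0)=\sum_{e\ni i}J_e\Delta(Y_e)+\epsilon^2\int_0^\beta\Delta f_{Y_i}(s)\,ds+t_L\langle Y_i\rangle_1.$$

All terms on the right are nonnegative, so $\Delta(Y_e)\to0$ in probability.

Every even $Y$-word is a finite product of words $Y_e(s)$ and $Y_i(s)Y_i(s')$. Each such factor has $\Delta\to0$, and its expectation has a positive lower bound whose law does not depend on $L$. Induction with Eq. (5) gives $\Delta(U)\to0$ for every fixed even $Y$-word $U$, in probability and hence in mean.

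Fix a cube $B$ of side $r$, and put $\eta_B=\sum_{i\in B}\eta_i$. By Eq. (6), $\langle|\eta_B|\rangle$ is the expectation of an even continuous function of the bounded variable $\sum_{i\in B}M_i$. Approximating that function by even polynomials, we get

$$\liminf_L\mathbb E_{\rm qu}\langle|\eta_B|\rangle_2=\liminf_L\mathbb E_{\rm qu}\langle|\eta_B|\rangle_1\ge\beta\epsilon\,m_\parallel r^d.\tag{23}$$

*Comparison of pressures.* Tile the torus by cubes of side $r$. With uniform fields $(0,k)$ in $H$, define

$$P_L(h,k)=\frac1N\mathbb E_{\rm qu}\ln\mathbb E_{\rm an}\Big[e^{(h/\epsilon)\sum_B|\eta_B|}\operatorname{Tr}e^{-\beta H}\Big].$$

This function is convex. Its tangent plane at $(0,t_L)$ and Eq. (23) give

$$\liminf_LP_L(h,k)\ge p(0,0)+\beta hm_\parallel+\beta km_\perp.$$

For an upper bound, delete the bonds between cubes, at a cost $O(1/r)$. In each cube use $e^{|x|}\le e^x+e^{-x}$ and shift $\eta$. This gives $P_L(h,k)\le p(h,k)+h^2/2\epsilon^2+o(1)$ as $r\to\infty$. Together with Eq. (20),

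$$\beta hm_\parallel+\beta km_\perp\le p(h,0)-p(0,0)+\frac{\beta k^2}{2h}+\frac{h^2}{2\epsilon^2}.$$

Set $k=\lambda h$, divide by $\beta h$, and let $h\downarrow0$. We obtain $\lambda m_\perp\le\lambda^2/2$ for every $\lambda>0$. Hence

$$m_\perp=0,\tag{24}$$

which proves part 3. ∎

## V. Other combinations of the disorders

An ordered interaction is the case $\delta=0$ of the theorem.

Section IV B also applies directly to annealed Gaussian couplings $J_e=J+\delta\zeta_e$, without Eq. (7). The extra terms joining the two halves are $\delta\zeta_e(X_e+Y_e)$. All moments of $\zeta_e$ are nonnegative, so Eqs. (9) and (10) hold with $u_*=J$. The proof of Eq. (12), with $\|X_e+Y_e\|=2$, gives

$$1\le W(\eta)/\mathcal Z_0[\epsilon\eta]\le e^{4d\beta^2\delta^2N}.$$

The bound on $\mu(s_B^2)$ follows from two Gaussian integrations by parts and the derivative bound of Sec. II. Hence Eq. (16) holds in the regime (8).

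Table I collects the results for all three cases of Ref. [1] in which the field is annealed.

| Case in [1] | Interaction | Condition | $m_\parallel>0$ proved for | $m_\perp$ |
|---|---|---|---|---|
| 3 | ordered | none | $T\le cJ/\Lambda_d$ | $0$ at all $T$ |
| 9 | quenched, positive | $\delta\le c\min(\epsilon,J)$ | $T\le cJ/\Lambda_d$ | $0$ at all $T$, for any spread |
| 9 | quenched, either sign | $\delta\le cJ$ | $T\le c\min(J,\epsilon^2/J)$ | not determined |
| 4 | annealed, Gaussian | $\delta\le c\epsilon$ | $\epsilon^2/J\le T\le cJ/\Lambda_d$ | not determined |

*Table I. Results on $\mathbb Z^d$, $d\ge2$, for any $\epsilon>0$. Here $\Lambda_2=\ln(2+J/\epsilon)$, and $\Lambda_d=1$ for $d\ge3$.*

## VI. Conclusions

The parallel phase predicted in Ref. [1] exists for spin 1/2 with nearest-neighbour couplings in every dimension $d\ge2$. In two dimensions it is created by the annealed field, however weak. For $d\ge3$, the disorder independence of the mean-field critical temperature has a rigorous counterpart: $T_c$ stays between two fixed multiples of $J$ for ferromagnetic couplings with $\delta\le c\min(\epsilon,J)$. The transverse mean-field solution has no lattice counterpart when the couplings are positive.

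If the couplings can be negative, or if $\delta$ is much larger than $\epsilon$, we obtain order only for $T\lesssim\min(J,\epsilon^2/J)$. We do not claim that the logarithm in two dimensions is optimal. Quenched fields and critical exponents remain outside these methods.
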